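\documentclass[letterpaper,11pt,leqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
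\newcommand{\La}{\Lambda}
\newcommand{\head}[1]{\par\medskip\noindent$\bullet$ \textbf{#1.}\ }
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Sharp maximal inequalities for Gaussian subordination]
{Sharp maximal and variational inequalities\\ for Gaussian subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Milesis and Zheng (arXiv:2610.09404) proved that
$\E\max_{m\le n}|\sum_{k\le m}f(Z_k)|^2\le C_{d,K}\,n\|f\|_2^2$
when $f$ has Hermite rank at least $d$ and the $d$th powers of the
correlations of the Gaussian family $(Z_k)$ have absolute row sums
at most $K$. We show that the best constant is of order $d^2K$ for
all $d\ge1$ and $K\ge2$.

The upper bound holds in much greater generality. The summands may
be different functions of Gaussian vectors of any dimensions. The
row bound may be replaced by an operator norm, whose boundedness is
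also necessary. The maximum may be replaced by the $r$-variation for
any $r>2$. In the same setting we prove the upper
Burkholder--Davis--Gundy inequality for every $1<p<\infty$, and we
show that it holds at $p=1$ exactly when $d=1$. For $p>2$, the best
constant in the $L^p$ inequality of Milesis and Zheng grows
exponentially in $d$, with base of order $\sqrt p$. Applications
include Kolmogorov's series theorem and a finite-variance
Breuer--Major--Donsker principle in $r$-variation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the size of the partial sums of
$X_k=f_k(Z_k)$, where $(Z_k)$ is a jointly Gaussian family. Our main
result says that, for functions of Hermite rank at least $d$, the
maximal inequality holds whenever the variance inequality does. The
price is a factor of order $d^2$, and this order cannot be lowered.
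This strengthens the main theorem of Milesis and Zheng \cite{MZ26}
and determines its constant.

We write $\gamma$ for standard Gaussian measure and $\|\cdot\|_p$ for
the norm in $L^p(\Omega)$ or $L^p(\gamma)$. The letters $c,C$ stand
for positive absolute constants, and $C_p$ for a constant depending
only on $p$; their values vary between occurrences. In $C^d$ and
$C_p^d$ the superscript is a power. Depending on the context,
$|\cdot|$ is a Hilbert norm, a cardinality, or Lebesgue measure.

\subsection{Maximal and variational inequalities}

For a finite sequence $X=(X_1,\dots,X_n)$, set
$S_m=\sum_{k\le m}X_k$, $S^*=\max_{m\le n}|S_m|$, and
\[
 Q(X)=\Big(\sum_kX_k^2\Big)^{1/2},\qquad
 V_r(X)=\max_{0\le m_0<\dots<m_l\le n}
 \Big(\sum_{i=1}^l|S_{m_i}-S_{m_{i-1}}|^r\Big)^{1/r}.
\]
The $r$-variation $V_r(X)$ decreases in $r$ and dominates $S^*$. For
martingale differences, the Burkholder--Davis--Gundy (BDG) inequality
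\cite{BDG72} bounds $\|S^*\|_p$ by $C_p\|Q(X)\|_p$ for
$1\le p<\infty$. L\'epingle \cite{Lep76} extended this to $V_r(X)$,
$r>2$.

Functions of correlated Gaussian variables have no such martingale
structure. Be\'ska and Ciesielski \cite{BC06} obtained strong laws
for them under absolutely summable correlations. Nourdin and Nualart
\cite{NN20} used Meyer's inequalities to exploit the Hermite rank in
$L^p$, $p>2$. Ben Hariz and Bouzebda proved a stationary maximal
inequality of Rosenthal type under a fourth moment; it is restated in
\cite[Section~5]{BH26}. Huang and Tao \cite{HT26} estimated weighted
terminal sums through spectral bounds on entrywise powers of the
correlation matrix, for functions with exponentially decaying
normalized Hermite coefficients.

The closest earlier result is \cite[Theorem~1.1]{MZ26}. Let the $Z_k$
be scalar standard normal variables with
\begin{equation}\label{rows}
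 \max_i\sum_j|\E[Z_iZ_j]|^d\le K,
\end{equation}
and let $X_k=f(Z_k)$ for a single $f\in L^p(\gamma)$ of Hermite rank
at least $d$. Denote by $\sM_p(d,K)$ the least constant such that
\begin{equation}\label{MZ}
 \|S^*\|_p\le\sM_p(d,K)\sqrt n\,\|f\|_p
\end{equation}
for all such $n$, $(Z_k)$ and $f$. Milesis and Zheng prove that
$\sM_p(d,K)<\infty$ for $2\le p<\infty$, the hard case being $p=2$.
They do not track the constant in that case. The last step of their
proof alone contributes a factor of order $8^dK$ to $\sM_2(d,K)^2$.

\head{The framework}
Let $Z_1,\dots,Z_n$ be jointly Gaussian, with $Z_k$ a standard
Gaussian vector in $\R^{\nu_k}$. A function in $L^p(\gamma)$, $p>1$,
has \emph{Hermite rank at least $d$} if it is orthogonal to all
polynomials of degree less than $d$. For $d=1$ this means that it is
centered, which also makes sense for $p=1$. Let $\La=\La_d\ge1$ be
the least number such that
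\begin{equation}\label{Lam}
 \Big\|\sum_kP_k(Z_k)\Big\|_2^2\le\La\sum_k\|P_k(Z_k)\|_2^2
\end{equation}
for all polynomials $P_k$ of degree at most $d$ and Hermite rank at
least $d$. The orthonormal Hermite polynomials $h_q$ on $\R$ satisfy
$\E[h_q(G)h_{q'}(G')]=\E[GG']^q\ind_{\{q=q'\}}$ for jointly Gaussian
standard normal $G,G'$. In the scalar case, therefore,
\[
 \La=\big\|\big(\E[Z_iZ_j]^d\big)_{i,j}\big\|_{\ell^2\to\ell^2},
\]
and \eqref{rows} implies $\La\le K$.

\begin{theorem}[\textsf{Maximal and variational inequalities}]
\label{main}
Let $d\ge1$, $2<r<\infty$, and $X_k=f_k(Z_k)$, where every $f_k$ has
Hermite rank at least $d$.

\textup{(i)} If the $f_k$ are square integrable, then
\begin{equation}\label{main2}
 \|V_r(X)\|_2\le C\Big(d+\frac1{r-2}\Big)\sqrt\La\,
 \Big(\sum_k\|f_k\|_2^2\Big)^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{doob}
 \E\bigg[\max_{m\le n}\Big|\sum_{k=1}^mf_k(Z_k)\Big|^2\bigg]
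 \le Cd^2\La\sum_{k=1}^n\|f_k\|_2^2 .
\end{equation}

\textup{(ii)} Suppose that $1<p<\infty$, or that $p=d=1$. If the
$f_k$ belong to $L^p$, then
\begin{equation}\label{mainp}
 \|V_r(X)\|_p\le\frac r{r-2}\,C_p^d\sqrt\La\,\|Q(X)\|_p .
\end{equation}
\end{theorem}

The next theorem shows that these estimates are sharp already in the
narrower setting of \cite{MZ26}.

\begin{theorem}[\textsf{Optimal constants and optimal range}]
\label{sharp}
Let $d\ge1$ and $K\ge2$.

\textup{(i)} We have
\[
 c\,d\sqrt K\le\sM_2(d,K)\le C\,d\sqrt K,
\]
and the lower bound is attained with $f=h_d$.

\textup{(ii)} For $2<p<\infty$,
\[
 c\,d^{-1/4}\Big(\frac p2\Big)^{d/2}\sqrt K\le\sM_p(d,K)
 \le\frac p{p-2}\,(Cp)^{(d+1)/2}\sqrt K .
\]

\textup{(iii)} If $d\ge2$, the ratio $\|S_n\|_1/\|Q(X)\|_1$ is
unbounded over the sequences $X_k=f(Z_k)$ with $f\in L^2(\gamma)$ of
Hermite rank at least $d$ and $(Z_k)$ satisfying \eqref{rows}.
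\end{theorem}

\begin{remark}
(i) The hypothesis on the covariance cannot be weakened. By
\eqref{Lam}, for \emph{every} Gaussian family the best constant in
front of $\sum_k\|f_k\|_2^2$ in \eqref{doob} lies between $\La$ and
$Cd^2\La$. Boundedness of $\La$ is strictly weaker than \eqref{rows}.
For example, the covariance $\sin(i-j)/(i-j)$ has $\La_1\le\pi$,
while its absolute row sums are of order $\log n$.

(ii) The range $r>2$ is optimal even for independent standard normal
summands, because Brownian paths have infinite $2$-variation.

(iii) We do not determine the exact base of the exponential in
Theorem~\ref{sharp}(ii), nor the true growth in $d$ of the constant in
\eqref{mainp} for $1<p<2$.
\end{remark}

\head{The upper bounds}
As in \cite{NN20,MZ26}, we use Meyer's inequalities and truncation.
No diagram estimates and no partition of the index set are needed.

\step{(S1) Sums without a rank condition}
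Hypercontractivity controls the chaoses of order below $d$ of any
random variable by its $L^1$ norm and its higher chaoses, in the
spirit of Wang's super-Poincar\'e inequalities \cite{Wan00}. Applied
to a whole sum, this lets us truncate the summands without restoring
their rank.

\step{(S2) Chaining with truncation}
We run the sum in a variance clock and truncate at height
proportional to $2^{-j/2}$ on blocks of length $2^{-j}$. The use of a
truncation level that varies along the chain comes from Ossiander's
bracketing argument \cite{Oss87}.

\step{(S3) Interpolation}
The truncated blocks obey an $L^2$ bound with an absolute constant
and an $L^4$ bound with constant $C^d$. In $L^{2+1/d}$ the constant
is thus absolute, and the sum over scales costs a factor $d$.

\head{The lower bound}
The example for Theorem~\ref{sharp}(i) is also built in three steps.

\step{(S4) Rearranged characters}
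Suitably ordered characters attain the Rademacher--Menshov logarithm.
This is due to Karagulyan \cite{Kar20} for the trigonometric system,
building on an example of Demeter \cite{Dem10}, and to Lewko
\cite{Lew26} for the Walsh system. We use a ternary version.

\step{(S5) Transfer to one Wiener chaos}
With the help of a linear code, we imitate $e^{cd}$ characters by
almost orthogonal variables $h_d(Z_w)$. The logarithm becomes a
factor $d$.

\step{(S6) Removal of the weights}
A summand with weight $b$ is replaced by $b^2$ noisy copies with
weight one. This keeps the row sums bounded.

\subsection{Moment inequalities and the Breuer--Major--Donsker principle}

Several classical results for independent summands now carry over.

\begin{corollary}[\textsf{Moment inequalities and series}]\label{mom}
Let $X$ be as in Theorem~\ref{main}, with all $f_k\in L^p$. Then
\begin{align*}
 \|S^*\|_p&\le C_p^d\sqrt\La\Big(\sum_k\|f_k\|_p^p\Big)^{1/p},
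 &&1<p\le2,\\
 \|S^*\|_p&\le C_p^d\bigg[\sqrt\La\Big(\sum_k\|f_k\|_2^2\Big)^{1/2}
 +\La\big\|\max_k|X_k|\big\|_p\bigg],&&2<p<\infty.
\end{align*}
For an infinite sequence, suppose that $\La$ is bounded uniformly in
$n$ and that $\sum_k\|f_k\|_p^p<\infty$ for some $p\in(1,2]$. Then
$\sum_kf_k(Z_k)$ converges almost surely.
\end{corollary}

Next let $(G_k)$ be a stationary sequence of jointly Gaussian
standard normal variables with covariance $\rho\in\ell^d(\Z)$, and
let $\varphi=\sum_{q\ge d}c_qh_q\in L^2(\gamma)$. Let $Y_n^\varphi$
be the polygonal path on $[0,1]$ with value
$n^{-1/2}\sum_{k\le m}\varphi(G_k)$ at $m/n$. By the Breuer--Major
theorem \cite{BM83}, its finite-dimensional distributions converge to
those of $\sigma\cW$, where $\cW$ is Brownian motion and
$\sigma^2=\sum_qc_q^2\sum_{k\in\Z}\rho(k)^q$. Convergence in the
uniform topology was proved under additional hypotheses in
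\cite{NN20,MPZ26}, and without them in \cite{MZ26} and \cite{BH26}.
We obtain a stronger topology under the same minimal assumptions. Let
$\mathbf C^{r\text{-var}}$ be the closure, in the $r$-variation norm,
of the piecewise linear paths on $[0,1]$ that start at zero. It is a
separable Banach space.

\begin{corollary}[\textsf{Invariance principle in $r$-variation}]
\label{bmd}
For every $r>2$, the process $Y_n^\varphi$ converges in law to
$\sigma\cW$ in $\mathbf C^{r\text{\rm-var}}$.
\end{corollary}

\head{Organization}
Section~\ref{aux} contains the tools for Steps (S1) and (S2). Parts
(ii) and (i) of Theorem~\ref{main} are proved in Sections~\ref{lp}
and~\ref{l2}, respectively. Section~\ref{opt} proves
Theorem~\ref{sharp}, and Section~\ref{app} the two corollaries. Two
finite constructions are left to Appendix~\ref{fin}.

\section{Auxiliary estimates}\label{aux}

\subsection{Gaussian estimates}

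We realize $Z_k$ as the values of an isonormal process over a
finite-dimensional Hilbert space $\fH$ at an orthonormal basis of a
subspace $\fH_k$. Let $D$ be the Malliavin derivative and $J_q$ the
projection onto the $q$th chaos. Put $J_{<d}=\sum_{q<d}J_q$ and
$J_{\ge d}=\mathrm{Id}-J_{<d}$. If $f_k$ has Hermite rank at least
$d$, then $J_{<d}f_k(Z_k)=0$. Since the $d$th chaos of $Z_k$ is
isometric to the symmetric tensor power $\fH_k^{\odot d}$,
\eqref{Lam} reads
\begin{equation}\label{tensor}
 \Big|\sum_ku_k\Big|^2\le\La\sum_k|u_k|^2,
 \qquad u_k\in\fH_k^{\odot d}.
\end{equation}

We use two known facts. Hypercontractivity \cite[Section~2.8]{NP12}
and duality give
\begin{equation}\label{hyper}
 \|J_qU\|_p\le\Big(\frac{p-1}{s-1}\Big)^{q/2}\|U\|_s,
 \qquad 1<s\le2\le p<\infty .
\end{equation}
For a polynomial $F$ with values in a Hilbert space, let
$\cR F=\sum_{q\ge1}q^{-1/2}DJ_qF$. Meyer's inequalities
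\cite{Mey84,Pis88} state that
\begin{equation}\label{meyer}
 C_p^{-1}\|F-\E F\|_p\le\|\cR F\|_p\le C_p\|F\|_p,
 \qquad 1<p<\infty,
\end{equation}
with constants independent of all dimensions and equal to one for
$p=2$. (The Hilbert-valued form follows from the scalar one by
Gaussian randomization.)

Call $Y=(Y_1,\dots,Y_n)$ \emph{subordinated} if each $Y_k$ is a real
measurable function of $Z_k$. No rank condition is implied.

\begin{lemma}[\textsf{High chaoses}]\label{high}
Let $Y$ be subordinated with $Y_k\in L^p$, $1<p<\infty$, and let
$U=\sum_kY_k$. Then
$\|J_{\ge d}U\|_p\le C_p^d\sqrt\La\,\|Q(Y)\|_p$.
For $p=2$ the factor $C_p^d$ may be omitted.
\end{lemma}

\begin{proof}
Polynomials are dense in $L^p(\gamma)$, and $J_{<d}$ is bounded on
$L^p$ by \eqref{hyper}. So we may take $Y_k$ to be a polynomial in
$Z_k$. The operator $\cR$ lowers the chaos order by one. Hence
$\cR^jJ_{\ge d}U$ is centered for $j<d$, and
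$\cR^dJ_{\ge d}U=\cR^dU$. By \eqref{meyer},
$\|J_{\ge d}U\|_p\le C_p^d\|\cR^dU\|_p$.

Being a linear combination of the $D^dJ_qY_k$, the variable
$\cR^dY_k$ takes values in $\fH_k^{\odot d}$. Thus \eqref{tensor}
gives the pointwise bound $|\cR^dU|\le\sqrt\La\,|\cR^dY|$, where $Y$
is regarded as an $\R^n$-valued polynomial. Finally,
$\|\cR^dY\|_p\le C_p^d\|Q(Y)\|_p$ by \eqref{meyer}.
\end{proof}

\begin{lemma}[\textsf{Sums without a rank condition}]\label{norank}
In the setting of Lemma~\ref{high},
\begin{equation}\label{Ap}
 \|U\|_p\le C_p^d\big(\sqrt\La\,\|Q(Y)\|_p+\|U\|_1\big).
\end{equation}
For $p=2$ there is a number $A_d\in[1,C^d]$, depending only on $d$,
such that
\begin{equation}\label{A2}
 \|U\|_2\le2\sqrt\La\,\|Q(Y)\|_2+A_d\|U\|_1 .
\end{equation}
For $p>2$ we also have
\begin{equation}\label{ros}
 \|Q(Y)\|_p\le C_p^d\big(\|Q(Y)\|_2
 +\sqrt\La\,\|\max_k|Y_k|\|_p\big).
\end{equation}
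In particular, if $p>2$ and $|Y_k|\le t$ for all $k$, then
\begin{equation}\label{bdd}
 \|U\|_p\le C_p^d\big(\sqrt\La\,\|Q(Y)\|_2+\La t+\|U\|_1\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $s=\min\{2,(1+p)/2\}\in(1,p)$. By \eqref{hyper} and the
inequalities of H\"older and Young, with $\theta=\theta(p)\in(0,1)$,
\[
 \|J_{<d}U\|_p\le C_p^d\|U\|_s
 \le C_p^d\|U\|_1^{1-\theta}\|U\|_p^\theta
 \le\tfrac12\|U\|_p+C_p^d\|U\|_1 .
\]
Hence $\|U\|_p\le2\|J_{\ge d}U\|_p+C_p^d\|U\|_1$, and
Lemma~\ref{high} gives \eqref{Ap} and \eqref{A2}.

For $p>2$, apply \eqref{Ap} with exponent $p/2$ to $(Y_k^2)$. Since
$(\sum_kY_k^4)^{1/2}\le Q(Y)\max_k|Y_k|$,
\[
 \|Q(Y)\|_p^2\le C_p^d\big(\sqrt\La\,\|Q(Y)\|_p\|\max_k|Y_k|\|_p
 +\|Q(Y)\|_2^2\big).
\]
This implies \eqref{ros}. Inserting \eqref{ros} in \eqref{Ap} gives
\eqref{bdd}.
\end{proof}

The next lemma plays the role of Davis's decomposition \cite{Dav70}.

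\begin{lemma}[\textsf{Truncated moments}]\label{davis}
Let $Y$ be subordinated with $\E Q(Y)\le1$, and let
$\tau=\La^{-1/2}$. Then
$\sum_k\E\min\{Y_k^2,\tau|Y_k|\}\le C^d$.
\end{lemma}

\begin{proof}
Let $F=\sum_k\min\{Y_k^2,\tau^2\}$ and $v=\E F$. We have
$\E\sqrt F\le1$, so H\"older's inequality and \eqref{A2} give
\[
 v^{3/2}\le\E\big[\sqrt F\big]\,\|F\|_2\le2\sqrt v+A_dv .
\]
Therefore $v\le(A_d+2)^2$.

For $t\ge\tau$, let $N_t=\sum_k\ind_{\{|Y_k|>t\}}$. Then
$\E N_t\le v\La$, and \eqref{A2} yields $\E N_t^2\le L\,\E N_t$ with
$L=(2+A_d\sqrt v)^2\La$. From $\min\{x,L\}\ge x-x^2/(4L)$ we get
$\E\min\{N_t,L\}\ge\frac34\E N_t$. As $N_t\le Q(Y)^2/t^2$,
\[
 \sum_k\E(|Y_k|-\tau)_+=\int_\tau^\infty\E N_t\,dt
 \le\frac43\,\E\int_0^\infty\min\Big\{\frac{Q(Y)^2}{t^2},L\Big\}dt
 \le\frac83\sqrt L .
\]
Since $\min\{y^2,\tau|y|\}=\min\{y^2,\tau^2\}+\tau(|y|-\tau)_+$, the
sum in the statement is at most $v+\frac83\tau\sqrt L\le C^d$.
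\end{proof}

\subsection{A variational estimate from truncated blocks}\label{chain}

Fix $\tau>0$ and weights $w_1,\dots,w_n>0$ with sum one. Cut $(0,1]$
into consecutive half-open intervals $\Delta_k$ of lengths $w_k$. For
$E\subset(0,1]$, let $\theta_k(E)=|E\cap\Delta_k|/w_k$, so that
\begin{equation}\label{clock}
 0\le\theta_k(E)\le1,\qquad\sum_k\theta_k(E)w_k=|E|.
\end{equation}
Let $\tau_j=2^{-j/2}\tau$, and let $\cD_j$ be the partition of
$(0,1]$ into $2^j$ dyadic intervals. For $I\in\cD_j$, define
\begin{align*}
 S_I&=\sum_k\theta_k(I)X_k,&
 R_I&=\sum_k\theta_k(I)|X_k|\ind_{\{|X_k|>\tau_{j+1}\}},\\
 U_I&=\sum_k\theta_k(I)X_k\ind_{\{|X_k|\le\tau_j\}},&
 W_I&=\sum_k\theta_k(I)|X_k|\ind_{\{\tau_{j+1}<|X_k|\le\tau_j\}},
\end{align*}
and $B_I=|U_I|+W_I$. By the triangle inequality,
\begin{equation}\label{BSR}
 B_I\le|S_I|+R_I .
\end{equation}

\begin{lemma}[\textsf{Chaining lemma}]\label{chainlem}
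For $2<r\le3$ we have $V_r(X)\le R_{(0,1]}+4\Sigma_r$, where
\[
 \Sigma_r=\sum_{j\ge0}\Big(\sum_{I\in\cD_j}B_I^r\Big)^{1/r}.
\]
If $q\ge r$ and $\|B_I\|_q\le\beta\sqrt{|I|}$ for every dyadic $I$,
then $\|\Sigma_r\|_q\le C\beta/(r-2)$.
\end{lemma}

\begin{proof}
The first assertion is deterministic. Write
$S_E(y)=\sum_k\theta_k(E)y_k$,
$y^j=(X_k\ind_{\{|X_k|\le\tau_j\}})_k$, and $z^j=y^j-y^{j+1}$. Note
that $y^j=0$ for large $j$. Since $V_r(X-y^0)\le R_{(0,1]}$, it is
enough to show that the $\ell^r$ norm of $(S_E(y^0))_{E\in\mathcal E}$
is at most $4\Sigma_r$ for every finite family $\mathcal E$ of
disjoint intervals $(s,t]$.

For $E\in\mathcal E$, let $E_j$ be the union of the members of
$\cD_j$ contained in $E$, and let $E_{-1}=\varnothing$. Summation by
parts gives
\[
 S_E(y^0)=\sum_{j\ge0}S_{E_j\setminus E_{j-1}}(y^j)
 +\sum_{j\ge0}S_{E\setminus E_j}(z^j).
\]
The set $E_j\setminus E_{j-1}$ consists of at most two members of
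$\cD_j$, and different $E$ use different members. Hence
\[
 \sum_{E\in\mathcal E}|S_{E_j\setminus E_{j-1}}(y^j)|^r
 \le2^r\sum_{I\in\cD_j}|U_I|^r .
\]
The set $E\setminus E_j$ meets at most two members of $\cD_j$. With
$\bar z^j=(|z^j_k|)_k$, we have $\sum_ES_{E\cap I}(\bar z^j)\le W_I$.
Hence
\[
 \sum_{E\in\mathcal E}|S_{E\setminus E_j}(z^j)|^r
 \le2^r\sum_{I\in\cD_j}\sum_{E\in\mathcal E}S_{E\cap I}(\bar z^j)^r
 \le2^r\sum_{I\in\cD_j}W_I^r .
\]
The triangle inequality in $\ell^r$ proves the first assertion. For
the second, Minkowski's inequality in $L^{q/r}$ bounds the $L^q$ norm
of the $j$th term of $\Sigma_r$ by $\beta2^{-j(1/2-1/r)}$, and we sum
this geometric series.
\end{proof}

\section{The square-function inequality}\label{lp}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}(ii)}]
We may assume that $r\le3$ and that no $X_k$ vanishes almost surely.
Put $Q=Q(X)$ and $s=\min\{p,2\}$, and normalize so that $\|Q\|_s=1$.
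Then $\E Q\le1\le\|Q\|_p$.

\step{Step 1: The clock}
Take $\tau=\La^{-1/2}$ and
\[
 a_k=\E\min\{X_k^2,\tau|X_k|\},\qquad
 b_k=\E\big[X_k^2Q^{s-2}\ind_{\{Q>0\}}\big],\qquad
 w_k=\frac{a_k+b_k}{M},
\]
where $M=\sum_k(a_k+b_k)$. We have $\sum_kb_k=1$, so
$1\le M\le C^d$ by Lemma~\ref{davis}. We use the notation of
Section~\ref{chain} with these choices.

\step{Step 2: First moments of the blocks}
Let $I\in\cD_j$. For $t\le\tau$ we have
$\E[|X_k|\ind_{\{|X_k|>t\}}]\le a_k/t$. By \eqref{clock},
\begin{equation}\label{R1}
 \|R_I\|_1\le M|I|/\tau_{j+1}=M\sqrt{2\La|I|}.
\end{equation}
We claim that
\begin{equation}\label{S1}
 \|S_I\|_1\le C_p^d\sqrt{\La|I|}.
\end{equation}
Suppose first that $p>1$, and let $Q_I^2=\sum_k\theta_k(I)X_k^2$.
H\"older's inequality gives
\[
 \E Q_I^s\le\big(\E[Q_I^2Q^{s-2}\ind_{\{Q>0\}}]\big)^{s/2}
 (\E Q^s)^{1-s/2}\le(M|I|)^{s/2}.
\]
Since $S_I=J_{\ge d}S_I$, Lemma~\ref{high} with exponent $s$ proves
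\eqref{S1}. If $p=d=1$, write $X_k=(X_k'-\E X_k')+(X_k''-\E X_k'')$
with $X_k'=X_k\ind_{\{|X_k|\le\tau\}}$ and $X_k''=X_k-X_k'$. Apply
Lemma~\ref{high} in $L^2$ to the first part and the triangle
inequality to the second. This gives
$\|S_I\|_1\le\sqrt{\La M|I|}+2M|I|\sqrt\La$, and \eqref{S1} follows
again.

\step{Step 3: Higher moments and summation}
By \eqref{BSR}, \eqref{R1} and \eqref{S1}, both $U_I$ and $W_I$ have
$L^1$ norm at most $C_p^d\sqrt{\La|I|}$. Their summands are
subordinated and bounded by $\tau_j=\sqrt{|I|/\La}$, and the second
moments of the summands add up to at most
$\sum_k\theta_k(I)a_k\le M|I|$. With $q=\max\{p,4\}$, \eqref{bdd}
therefore gives $\|B_I\|_q\le C_p^d\sqrt{\La|I|}$. By
Lemma~\ref{chainlem},
\[
 \|V_r(X)\|_p\le\|R_{(0,1]}\|_p+\frac{C_p^d\sqrt\La}{r-2}.
\]
Finally, $\|R_{(0,1]}\|_p\le C_p^d\sqrt\La\,\|Q\|_p$. This is
\eqref{R1} when $p=1$, and follows from \eqref{Ap} and \eqref{R1}
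when $p>1$.
\end{proof}

\section{The critical \texorpdfstring{$L^2$}{L2} inequality}\label{l2}

At $p=2$ we raise the truncation level so as to cancel the constant
$A_d$ in \eqref{A2}. This prepares Step (S3).

\begin{proof}[\textbf{Proof of Theorem~\ref{main}(i)}]
By monotonicity in $r$, it suffices to prove \eqref{main2} for
$2<r\le2+1/d$. Discard the zero summands, normalize so that
$\sum_k\|X_k\|_2^2=1$, and use Section~\ref{chain} with
\[
 w_k=\|X_k\|_2^2,\qquad\tau=A_d/\sqrt\La .
\]
Let $I\in\cD_j$. By \eqref{clock}, in each of the sums
$S_I,R_I,U_I,W_I$ the second moments of the summands add up to at
most $|I|$. Also
$\|R_I\|_1\le|I|/\tau_{j+1}=A_d^{-1}\sqrt{2\La|I|}$. Hence
Lemma~\ref{high}, \eqref{A2} and \eqref{BSR} give, in turn,
\[
 \|S_I\|_2\le\sqrt{\La|I|},\qquad
 \|R_I\|_2\le4\sqrt{\La|I|},\qquad
 \|B_I\|_2\le5\sqrt{\La|I|}.
\]
The summands of $U_I$ and $W_I$ are bounded by
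$\tau_j=A_d\sqrt{|I|/\La}$, so \eqref{bdd} gives
\[
 \|B_I\|_4\le C^d\sqrt{\La|I|}.
\]
Write $1/r=(1-\theta)/2+\theta/4$. Then $\theta=2(r-2)/r\le1/d$, and
therefore
\[
 \|B_I\|_r\le\|B_I\|_2^{1-\theta}\|B_I\|_4^\theta
 \le C\sqrt{\La|I|}
\]
with an absolute constant. Lemma~\ref{chainlem} with $q=r$ yields
$\|V_r(X)\|_2\le4\sqrt\La+C\sqrt\La/(r-2)$. This proves
\eqref{main2}, and \eqref{doob} follows on taking $r=3$.
\end{proof}

\section{Optimality}\label{opt}

Repeating each $Z_k$ consecutively $\lfloor K/2\rfloor$ times
multiplies $n$, $S^*$ and the row sums by $\lfloor K/2\rfloor\ge K/4$.
It is therefore enough to prove the lower bounds in
Theorem~\ref{sharp} for $K=2$.

\subsection{Characters in a single Wiener chaos}

Let $\omega=e^{2\pi i/3}$ and $\Gamma=\F_3^{2m}$. For a function $a$
on $\Gamma$, write $\|a\|^2=\sum_x|a(x)|^2$. The \emph{weight} of a
vector over $\F_3$ is the number of its nonzero coordinates. The
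following two lemmas are proved in Appendix~\ref{fin}. The first is
a ternary counterpart of \cite[Section~4.1]{Lew26} and rests on the
same mechanism. The second is the standard Gilbert--Varshamov
construction.

\begin{lemma}[\textsf{Rearranged characters}]\label{char}
For every $m\ge1$ there are a total order on $\Gamma$, initial
segments $I_x$ $(x\in\Gamma)$ of this order, and nonzero functions
$a:\Gamma\to\R$ and $b:\Gamma\to\{0,1,\dots,3^m\}$ such that
\[
 3^{-m}\Big|\sum_{x\in\Gamma}a(x)\sum_{\xi\in I_x}b(\xi)
 \omega^{x\cdot\xi}\Big|\ge\frac m{22}\|a\|\,\|b\|.
\]
\end{lemma}

\begin{lemma}[\textsf{Linear codes}]\label{code}
For every integer $L\ge100$ there is $\delta>0$ with the following
property. For every $m\ge1$ and $M=Lm$, there are $2m\times M$
matrices $\sB_1,\sB_2$ over $\F_3$ such that

\textup{(i)} $\sB_1^{\mathsf T}x+\sB_2^{\mathsf T}y$ has weight at
least $M/2$ for every nonzero $(x,y)\in\Gamma^2$;

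\textup{(ii)} every nonzero vector in $\ker\sB_2$ has weight at least
$\delta M$.
\end{lemma}

We now carry out Step (S5). Testing against the variable $\Phi_x$
below imitates evaluation of a character at $x$.

\begin{proposition}[\textsf{Transfer}]\label{transfer}
There are absolute constants $c_0,c_1,d_0>0$ such that, for every
$d\ge d_0$, there exist an integer $m\ge c_0d$, a finite set $\cC$, a
surjection $\xi:\cC\to\Gamma$ with fibers of equal size, jointly
Gaussian standard normal variables $(Z_w)_{w\in\cC}$, and complex
random variables $(\Phi_x)_{x\in\Gamma}$ satisfying
\begin{gather}
 \sum_{w'\ne w}|\E[Z_wZ_{w'}]|^d\le3^{-m},\label{Ta}\\
 \E[h_d(Z_w)\Phi_x]=c_1|\cC|^{-1/2}
 \big(\omega^{x\cdot\xi(w)}+\eps_{x,w}\big),
 \qquad|\eps_{x,w}|\le3^{-m},\label{Tb}\\
 \Big\|\sum_x|a(x)|\,|\Phi_x|\Big\|_2\le2\|a\|\label{Tc}
\end{gather}
for all $w\in\cC$, $x\in\Gamma$ and $a:\Gamma\to\R$.
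\end{proposition}

\begin{proof}
For $z\in\mathbb C$, let
\[
 \se_z(u)=\exp\Big(zu-\frac{z^2+|z|^2}2\Big)
 =e^{-|z|^2/2}\sum_{q\ge0}\frac{z^q}{\sqrt{q!}}\,h_q(u).
\]
This is a unit vector in $L^2(\gamma)$ which depends continuously on
$z$.

\step{Step 1: Choice of the constants}
Let $G=(G_c)_{c\in\F_3}$ be a standard Gaussian vector. For
$t\in\F_3$, set
\[
 \psi_{z,t}(G)=3^{-1/2}\sum_{c\in\F_3}\omega^{tc}\se_z(G_c).
\]
As $\lambda\to\infty$, the variables
$\se_{i\lambda}(G_c)=e^{i\lambda G_c}$ converge in law to independent
uniform points $\zeta_c$ of the unit circle. Thus
$\E|\psi_{i\lambda,t}\psi_{i\lambda,t'}|$ converges to
\[
 \frac13\,\E\bigg[\Big|\sum_c\omega^{tc}\zeta_c\Big|
 \Big|\sum_c\omega^{t'c}\zeta_c\Big|\bigg].
\]
The limit is one if $t=t'$. If $t\ne t'$, it is less than one by the
Cauchy--Schwarz inequality, because the two moduli are continuous
functions with equal $L^2$ norms which differ at
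$\zeta_c=\omega^{-tc}$. Choose $\kappa\in(0,1)$ so that these last
limits are less than $\kappa^3$. Then choose $L\ge100$ with
$\kappa^L\le3^{-5}$, and take $\delta$ from Lemma~\ref{code}.

Fix $\alpha\ge3/\delta$ so large that
\begin{equation}\label{aff}
 \E|\psi_{z,t}\psi_{z',t'}|<
 \begin{cases}\kappa^{-1},&t=t',\\ \kappa^3,&t\ne t',\end{cases}
\end{equation}
when $z=z'=i\lambda$ and $\lambda\ge\sqrt\alpha$. By continuity and
compactness, there is $\eps\in(0,1)$ such that \eqref{aff} also holds
for $z=\lambda e^{i\vartheta}$ and $z'=\lambda e^{i\vartheta'}$
whenever $\sqrt\alpha\le\lambda\le\sqrt{2\alpha}$ and
$\vartheta,\vartheta'\in\Theta=[\frac\pi2-\eps,\frac\pi2+\eps]$. All
these constants are absolute.

Put $m=\lfloor d/(\alpha L)\rfloor$, $M=Lm$, $\lambda=\sqrt{d/M}$,
and $\mu_q=e^{-d}d^q/q!$. Recall that $\mu_q\le\mu_d$ and
$\mu_d\ge(e\sqrt d)^{-1}$. For large $d$ we therefore have
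\begin{equation}\label{par}
 \alpha\le\lambda^2\le2\alpha,\qquad\mu_d^{-1}\le3^m,\qquad
 3^Me^{-\delta d}\le(3e^{-3})^M\le3^{-m}.
\end{equation}

\step{Step 2: The Gaussian family}
With the matrices of Lemma~\ref{code}, let $\cC=\ker\sB_2$ and
$\xi(w)=\sB_1w$. By part (i) of that lemma, the $4m$ rows of
$\sB_1,\sB_2$ are linearly independent. Hence $|\cC|=3^{M-2m}$, and
$\xi$ is surjective with fibers of equal size. Let $G^1,\dots,G^M$ be
independent copies of $G$, and set
\[
 Z_w=M^{-1/2}\sum_{j=1}^MG^j_{w_j},\qquad w\in\F_3^M .
\]
The correlation $\varrho_{ww'}=\E[Z_wZ_{w'}]$ is the proportion of
coordinates in which $w$ and $w'$ agree. For distinct $w,w'\in\cC$ it
lies in $[0,1-\delta]$, so \eqref{Ta} follows from \eqref{par}.

\step{Step 3: The test variables}
Let $\eta_l=\frac1{2\pi}\int_\Theta e^{il\vartheta}d\vartheta$, and
define
\[
 \phi=\mu_d^{-1/2}\int_\Theta e^{-id\vartheta}\,
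 \se_{\sqrt de^{i\vartheta}}\,\frac{d\vartheta}{2\pi}
 =\sum_{q\ge0}\sqrt{\frac{\mu_q}{\mu_d}}\,\eta_{q-d}\,h_q,
 \qquad
 \Phi_x=|\cC|^{-1/2}\sum_{w\in\cC}\omega^{x\cdot\xi(w)}\phi(Z_w).
\]
We have $\E[h_d(Z_w)\phi(Z_{w'})]=\eta_0\varrho_{ww'}^d$. Together
with \eqref{Ta}, this gives \eqref{Tb} with $c_1=\eta_0=\eps/\pi$.
By Parseval's identity, $\|\phi\|_2^2\le\sum_l|\eta_l|^2\le1$. For
distinct $w,w'\in\cC$,
\[
 \big|\E\big[\phi(Z_w)\overline{\phi(Z_{w'})}\big]\big|
 \le\mu_d^{-1}\sum_q\mu_q(1-\delta)^q=\mu_d^{-1}e^{-\delta d}.
\]
Consequently, by \eqref{par},
\begin{equation}\label{diag}
 \E|\Phi_x|^2\le1+3^M\mu_d^{-1}e^{-\delta d}\le2 .
\end{equation}

\step{Step 4: Almost disjoint supports}
Put $t(x,y)=\sB_1^{\mathsf T}x+\sB_2^{\mathsf T}y$. We insert the
identities
\[
 \ind_\cC(w)=3^{-2m}\sum_{y\in\Gamma}\omega^{y\cdot\sB_2w},\qquad
 \se_{\sqrt de^{i\vartheta}}(Z_w)
 =\prod_{j=1}^M\se_{\lambda e^{i\vartheta}}(G^j_{w_j})
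\]
in the definition of $\Phi_x$ and sum over $w\in\F_3^M$. The result
is
\[
 \Phi_x=3^{-m}\mu_d^{-1/2}\sum_{y\in\Gamma}\int_\Theta
 e^{-id\vartheta}\prod_{j=1}^M
 \psi_{\lambda e^{i\vartheta},\,t_j(x,y)}(G^j)\,
 \frac{d\vartheta}{2\pi}.
\]
If $x\ne x'$, then $t(x,y)$ and $t(x',y')$ differ in at least $M/2$
coordinates, for all $y,y'$. Independence of the $G^j$ and
\eqref{aff} give
\[
 \E|\Phi_x\Phi_{x'}|\le3^{2m}\mu_d^{-1}\kappa^{3M/2}\kappa^{-M/2}
 \le3^{2m}\,3^m\,3^{-5m}=|\Gamma|^{-1}.
\]
With \eqref{diag}, this shows that the symmetric matrix
$(\E|\Phi_x\Phi_{x'}|)_{x,x'}$ has row sums at most $3$, which
implies \eqref{Tc}.
\end{proof}

\subsection{The sharp \texorpdfstring{$L^2$}{L2} constant}

\begin{proof}[\textbf{Proof of Theorem~\ref{sharp}(i)}]
The upper bound is \eqref{doob}. For the lower bound, the choice
$n=1$ covers bounded $d$, so let $d$ be large. Take the objects of
Proposition~\ref{transfer} and Lemma~\ref{char}. Let $N$ be the size
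of the fibers of $\xi$, and write $b_w=b(\xi(w))$.

For each $w\in\cC$ with $b_w\ge1$, put $\rho_w=(2b_w)^{-1/d}$ and
\[
 Z_{w,i}=\rho_wZ_w+\sqrt{1-\rho_w^2}\,G_{w,i},
 \qquad1\le i\le b_w^2,
\]
where the $G_{w,i}$ are new independent standard normal variables.
This family has $n=N\|b\|^2$ members. By \eqref{Ta}, its row sums are
at most
\[
 1+b_w^2\rho_w^{2d}
 +\sum_{w'\ne w}\frac{b_{w'}}{4b_w}|\E[Z_wZ_{w'}]|^d
 \le1+\frac14+\frac14<2 .
\]
List the pairs $(w,i)$ in nondecreasing order of $\xi(w)$, and take
$f=h_d$. For each $x$, the sum $S(x)$ of $h_d(Z_{w,i})$ over the
pairs with $\xi(w)\in I_x$ is then a partial sum. Integrating out the
$G_{w,i}$ replaces $\sum_ih_d(Z_{w,i})$ by
$b_w^2\rho_w^dh_d(Z_w)=\frac12b_wh_d(Z_w)$. Thus \eqref{Tb} gives
\[
 \E[S(x)\Phi_x]=\frac{c_1}{2\cdot3^m\sqrt N}
 \sum_{w:\,\xi(w)\in I_x}b_w\big(\omega^{x\cdot\xi(w)}+\eps_{x,w}\big).
\]
Multiply by $a(x)$ and sum over $x$. We use Lemma~\ref{char} for the
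main term and
$\sum_x|a(x)|\sum_\xi b(\xi)\le3^{2m}\|a\|\|b\|$ for the error. With
\eqref{Tc}, we obtain
\[
 \frac{c_1}2\sqrt N\Big(\frac m{22}-1\Big)\|a\|\,\|b\|
 \le\E\Big[S^*\sum_x|a(x)|\,|\Phi_x|\Big]\le2\|a\|\,\|S^*\|_2 .
\]
As $\sqrt N\|b\|=\sqrt n$ and $m\ge c_0d$, we conclude that
$\|S^*\|_2\ge c\,d\sqrt n$.
\end{proof}

\subsection{The cases \texorpdfstring{$p>2$ and $p=1$}{p>2 and p=1}}

Both remaining examples use the family
\begin{equation}\label{equi}
 Z_k=\rho G_0+\sqrt{1-\rho^2}\,G_k,\qquad\rho=n^{-1/(2d)},
 \qquad1\le k\le n,
\end{equation}
with independent standard normal $G_0,\dots,G_n$. It satisfies
\eqref{rows} with $K=2$, and
\begin{equation}\label{cond}
 \E[S_n\,|\,G_0]=\sqrt n\sum_q\rho^{q-d}\langle f,h_q\rangle h_q(G_0).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{sharp}(ii)}]
Let $f\in L^p(\gamma)$ have Hermite rank at least $d$. As
$n\to\infty$, the series in \eqref{cond} tends to
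$\langle f,h_d\rangle h_d(G_0)$ in $L^2$. By Jensen's inequality and
Fatou's lemma,
\[
 \sM_p(d,2)\|f\|_p\ge|\langle f,h_d\rangle|\,\|h_d\|_p .
\]
Testing $h_d$ against $e^{\lambda u}\in L^{p/(p-1)}(\gamma)$ with
$\lambda^2=(p-1)d$ gives $\|h_d\|_p\ge(p-1)^{d/2}\sqrt{\mu_d}$, where
$\mu_d=e^{-d}d^d/d!$ as before. Now let $s=p/(2p-2)\in(\frac12,1)$ and
\[
 f(u)=s^{-1/2}h_d(u/\sqrt s)\,e^{u^2/2-u^2/(2s)} .
\]
For a polynomial $P$ we have
$\langle f,P\rangle=\int h_d(u)P(\sqrt s\,u)\,\gamma(du)$. Hence $f$
has rank $d$ and $\langle f,h_d\rangle=s^{d/2}$. The bound
$|h_d(u)|\le e^{u^2/4}$ of \cite{Ind61} gives
\[
 \|f\|_p^p=s^{(1-p)/2}\int_\R\big|h_d(u)e^{-u^2/4}\big|^p
 \frac{du}{\sqrt{2\pi}}\le s^{(1-p)/2}\|h_d\|_2^2\le2^{p/2}.
\]
Since $s(p-1)=p/2$, the lower bound follows.

For the upper bound we sharpen the constant of Lemma~\ref{high}, using
two facts from martingale theory. First, a continuous Hilbert-valued
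martingale $M$ with $M_0=0$ satisfies
$\|M_1\|_p\le C\sqrt p\,\|[M]_1^{1/2}\|_p$ \cite{Dav76,KS91}. Second,
let $A$ be continuous, adapted and increasing with $A_0=0$. If
$\E[A_1-A_t|\cF_t]\le\E[\zeta|\cF_t]$ for all $t$, then
$\|A_1\|_q\le q\|\zeta\|_q$ for $q\ge1$; this is the Garsia--Neveu
lemma \cite[VI.99]{DM82}.

By density, assume that $f$ is a polynomial. Realize the isonormal
process as $\cW_1$, where $\cW$ is a Brownian motion in $\fH$ with
filtration $(\cF_t)$. For a Hilbert-valued polynomial $F$, put
$F^{(j)}_t=\E[D^jF|\cF_t]$, so that $dF^{(j)}_t=F^{(j+1)}_t\,d\cW_t$.
Set $N_0(F)=|F|$ and
\[
 N_j(F)^2=\int_0^1\frac{(1-t)^{j-1}}{(j-1)!}\,|F^{(j)}_t|^2\,dt,
 \qquad j\ge1 .
\]
Take $F=S_n$, so that $F_0^{(j)}=0$ for $j<d$. For $1\le j<d$, the
martingale $u\mapsto(F^{(j)}_{u\wedge t})_{t\in[0,1]}$, with values
in the corresponding weighted $L^2$ space, has terminal norm $N_j(F)$
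and quadratic variation $N_{j+1}(F)^2$. For $j=0$ the same holds for
$F^{(0)}$. Hence $\|S_n\|_p\le(C\sqrt p)^d\|N_d(S_n)\|_p$. By
\eqref{tensor}, $N_d(S_n)\le\sqrt\La\,N_d(X)$. Applying the
conditional It\^o isometry $d$ times, we get
\[
 \E\bigg[\int_t^1\frac{(1-u)^{d-1}}{(d-1)!}|X^{(d)}_u|^2du
 \,\bigg|\,\cF_t\bigg]\le\E[Q(X)^2\,|\,\cF_t].
\]
Thus $\|N_d(X)\|_p\le\sqrt{p/2}\,\|Q(X)\|_p\le\sqrt{pn}\,\|f\|_p$.
The same argument applies to every set $I$ of indices, so
\[
 \Big\|\sum_{k\in I}f(Z_k)\Big\|_p
 \le(Cp)^{(d+1)/2}\sqrt{K|I|}\,\|f\|_p .
\]
Every initial segment is a disjoint union of dyadic blocks of
distinct lengths. As in \cite[Section~3.2]{MZ26}, passing to $S^*$
therefore costs the factor
$\sqrt2\sum_{j\ge0}2^{-j(1/2-1/p)}\le Cp/(p-2)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{sharp}(iii)}]
Suppose that $\|S_n\|_1\le A\|Q(X)\|_1$ throughout the stated class.
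For large $t$, let $g_t=\ind_{[t,t+1]}/\int_t^{t+1}h_{d-1}\,d\gamma$.
Then $\langle g_t,h_{d-1}\rangle=1$. As $t\to\infty$, we have
$\|g_t\|_1\to0$ and $\langle g_t,h_q\rangle\to0$ for $q<d-1$. So the
functions $\sum_{q<d}\langle g_t,h_q\rangle h_q-g_t$, which have rank
at least $d$, converge to $h_{d-1}$ in $L^1(\gamma)$. For fixed $n$,
the assumed inequality thus extends to $f=h_{d-1}$. For this $f$ and
the family \eqref{equi}, $\|Q(X)\|_1\le\sqrt n$, whereas \eqref{cond}
gives $\|S_n\|_1\ge n^{1/2+1/(2d)}\|h_{d-1}\|_1$. This is a
contradiction for large $n$.
\end{proof}

\section{Proofs of the corollaries}\label{app}

\begin{proof}[Proof of Corollary~\ref{mom}]
Combine \eqref{mainp} for $r=3$ with $Q(X)^p\le\sum_k|X_k|^p$ when
$p\le2$, and with \eqref{ros} when $p>2$. For an infinite sequence,
the first inequality and monotone convergence show that
$\|\sup_{m\ge N}|S_m-S_N|\|_p\to0$. Hence $(S_m)$ is almost surely a
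Cauchy sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bmd}]
Here $\La\le K=\sum_k|\rho(k)|^d$. Let
$\varphi_M=\sum_{q=d}^Mc_qh_q$. The $r$-variation of a real polygonal
path is attained at its vertices, so \eqref{main2} gives
\begin{equation}\label{tail}
 \sup_n\E\big\|Y_n^\varphi-Y_n^{\varphi_M}\big\|_{r\text{-var}}^2
 \le C\Big(d+\frac1{r-2}\Big)^2K\|\varphi-\varphi_M\|_2^2
 \longrightarrow0
\end{equation}
as $M\to\infty$. For fixed $M$ and $p<\infty$, Lemma~\ref{high} and
\eqref{hyper} show that
$\|Y_n^{\varphi_M}(t)-Y_n^{\varphi_M}(s)\|_p=O(|t-s|^{1/2})$,
uniformly in $n$. By Kolmogorov's criterion, the $\beta$-H\"older
norms of these paths are bounded in probability for
$1/r<\beta<1/2$. H\"older balls of paths starting at zero are compact
in $\mathbf C^{r\text{-var}}$, by the Arzel\`a--Ascoli theorem and the
inequality
\[
 \|x\|_{r\text{-var}}^r\le(2\|x\|_\infty)^{r-1/\beta}
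 \|x\|_{\beta\text{-H\"ol}}^{1/\beta}.
\]
Thus $(Y_n^{\varphi_M})_n$ is tight. The Breuer--Major theorem
identifies its limit as $\sigma_M\cW$, where
$|\sigma^2-\sigma_M^2|\le K\|\varphi-\varphi_M\|_2^2$. The conclusion
follows from \eqref{tail} and \cite[Theorem~3.2]{Bil99}.
\end{proof}

\appendix
\section{Two finite constructions}\label{fin}

\begin{proof}[Proof of Lemma~\ref{char}]
Let $\mathcal O=\F_3[T]/(T^m)$, and write $u_j$ for the coefficient
of $T^j$ in $u\in\mathcal O$. For $u\ne0$, let $v(u)$ be the least
$j$ with $u_j\ne0$, and let $\chi(u)=u_{v(u)}$, viewed as a sign
$\pm1$. Order $\mathcal O$ lexicographically, starting from the
constant coefficient, with $0<1<2$. Identify $\Gamma$ with
$\mathcal O^2$. The bilinear form
$[x,\xi]=(x^{(1)}\xi^{(2)}-x^{(2)}\xi^{(1)})_{m-1}$ is nondegenerate.
After a linear change of the variable $x$, we may therefore use it in
place of $x\cdot\xi$.

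Let $\mathcal A$ be the set of points $(u,uk)$ with $u\ne0$ and
$\deg k<m-v(u)$. Each point of $\mathcal A$ determines $u$ and $k$.
Put $a(u,uk)=3^{v(u)}\chi(u)$, and $a=0$ off $\mathcal A$. Then
\[
 \|a\|^2=\sum_{z=0}^{m-1}3^{2z}\cdot2\cdot3^{m-1-z}\cdot3^{m-z}
 =2m\,3^{2m-1}.
\]
Order $\mathcal A$ by $k$, breaking ties arbitrarily, and place the
other points of $\Gamma$ last. For $x=(s,sl)\in\mathcal A$, let
$I_x=\{(u,uk)\in\mathcal A:k<l\}$. For other $x$, let
$I_x=\varnothing$. We compute
\[
 \mathcal B=\sum_xa(x)\sum_{\xi\in I_x}a(\xi)\omega^{[x,\xi]},
 \qquad[(s,sl),(u,uk)]=\big(us(k-l)\big)_{m-1}.
\]

For $y\in\mathcal O$, consider
$\sum_{v(u)=z}\chi(u)\omega^{(uy)_{m-1}}$. If $y=0$ or $z+v(y)\ge m$,
then $uy=0$ and the signs cancel. If $z+v(y)<m-1$, the sum over the
free coefficient $u_{m-1-v(y)}$ vanishes. If $z+v(y)=m-1$, the sum
equals $i\sqrt3\,\chi(y)3^{m-1-z}$.

Take $y=s(k-l)$ and $z'=v(s)$. Only terms with
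$v(k-l)=j:=m-1-z-z'\ge0$ contribute, and for these
$\chi(y)=\chi(s)\chi(k-l)$. For fixed $z,z',k,l$ of this kind, the sum
over $u$ and $s$, including the weight $3^{z+z'}$, is
$2i\sqrt3\,3^{2m-2}\chi(k-l)$. The polynomials $k$ and $l$ share their
first $j$ coefficients, and have $z'$ and $z$ free coefficients,
respectively, beyond position $j$. The condition $k<l$ means that
$(k_j,l_j)$ is $(0,1)$, $(1,2)$ or $(0,2)$, where $\chi(k-l)$ equals
$-1$, $-1$ and $1$. So the sum of $\chi(k-l)$ over these $k,l$ is
$-3^{m-1}$. There are $m(m+1)/2$ admissible pairs $(z,z')$, and hence
\[
 3^{-m}|\mathcal B|=\sqrt3\,m(m+1)3^{2m-3}
 =\frac{\sqrt3\,(m+1)}{18}\|a\|^2\ge\frac m{11}\|a\|^2 .
\]
Finally, split $a(\xi)$ into its positive and negative parts. One of
them contributes at least $|\mathcal B|/2$ in modulus, and we call it
$b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{code}]
Choose $\delta\in(0,1)$ with $(2e/\delta)^{\delta L}\le3$, and let the
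entries of $\sB_1,\sB_2$ be independent and uniform. For nonzero
$(x,y)$, the weight in (i) is binomial with parameters $M$ and $2/3$.
By Hoeffding's inequality, (i) fails with probability at most
$3^{4m}e^{-M/18}<1/2$. At most $(2e/\delta)^{\delta M}\le3^m$ vectors
have weight at most $\delta M$, and each nonzero one lies in
$\ker\sB_2$ with probability $3^{-2m}$. So (ii) fails with probability
at most $1/3$, and both properties hold with positive probability.
\end{proof}

\end{document}
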